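\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ddbar}{\sqrt{-1}\partial\bar{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\mathrm{reg}}
\DeclareMathOperator{\arccot}{arccot}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cla}[thm]{Claim}

\title[A comparison proof of the numerical criterion for dHYM]{A comparison proof of the Nakai--Moishezon type criterion for the supercritical deformed Hermitian--Yang--Mills equation}
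\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chu, Lee and Takahashi proved that the supercritical deformed Hermitian--Yang--Mills equation on a compact K\"ahler manifold is solvable exactly when certain intersection numbers are positive along a test family. We give a short proof of their theorem. If a class contains no subsolution, Perron's method yields a viscosity supersolution, which may take the value $+\infty$. A comparison principle then rules out every possibility for the Zariski closure of the set where this function is finite. The proof uses no mass concentration, no gluing of local regularizations and no induction on the dimension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a compact connected complex manifold of dimension $n$, let $\beta$ be a K\"ahler class on $X$, and let $\alpha\in H^{1,1}(X,\R)$. Given a K\"ahler form $\chi\in\beta$, the {\it deformed Hermitian--Yang--Mills} (dHYM) equation asks for a smooth form $\omega\in\alpha$ whose eigenvalues $\lambda_j$ relative to $\chi$ satisfy
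\begin{equation}\label{dHYM}
\sum_{j=1}^n\arccot(\lambda_j)=\theta,
\end{equation}
where $\arccot$ takes values in $(0,\pi)$. It is the mirror of the special Lagrangian equation \cite{LYZ00,MMMS00}, and its analytic study goes back to Jacob--Yau \cite{JY17}. Throughout the paper the constant $\theta$ is {\it supercritical}, that is, $\theta\in(0,\pi)$. We write
\[
G_k(\omega,\chi):=\Re(\omega+\sqrt{-1}\chi)^k-\cot(\theta)\Im(\omega+\sqrt{-1}\chi)^k,
\]
and use the same notation for cohomology classes. A solution of \eqref{dHYM} has $G_n(\omega,\chi)=0$, so a necessary condition for solvability is
\begin{equation}\label{normalization}
G_n(\alpha,\beta)\cdot X=0.
\end{equation}

Collins--Jacob--Yau \cite{CJY20} solved \eqref{dHYM} in the presence of a subsolution. They conjectured that solvability is equivalent to the positivity of $G_m(\alpha,\beta)\cdot Y$ for all proper subvarieties $Y$, where $m=\dim Y$. Chen \cite{Che21} obtained a criterion of this kind, in which the inequalities are uniform in $Y$ and are imposed along a family of classes. Uniformity was removed by Datar--Pingali \cite{DP21} for generalized Monge--Amp\`ere equations on projective manifolds, by Song \cite{Son20} for the $J$-equation, and by Chu--Lee--Takahashi \cite{CLT24} for \eqref{dHYM}. The last result implies the conjecture when $X$ is projective (see also \cite{Bal23}). On general K\"ahler manifolds the family cannot be omitted, by an example of Zhang \cite{Zha23}.

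We recall the terminology of \cite{Che21,CLT24}. A {\it test family} is a smooth family $\omega_{t,0}$, $t\in[0,\infty)$, of closed real $(1,1)$-forms such that
\begin{enumerate}
\item[(A)] $\omega_{0,0}\in\alpha$;
\item[(B)] $\omega_{s,0}<\omega_{t,0}$ whenever $s<t$;
\item[(C)] $\omega_{t,0}>\cot(\theta/n)\chi$ for all sufficiently large $t$.
\end{enumerate}
Put $\alpha_t:=[\omega_{t,0}]$. The triple $(X,\alpha,\beta)$ is {\it stable} along the family if, for every $t\geq0$,
\[
G_n(\alpha_t,\beta)\cdot X\geq0\quad\text{and}\quad G_m(\alpha_t,\beta)\cdot Y>0
\]
for all analytic subvarieties $Y\subset X$ of dimension $m=1,\ldots,n-1$. Our purpose is to give a short proof of the main theorem of \cite{CLT24}.

\begin{thm}[Chu--Lee--Takahashi]\label{main}
Suppose that $\theta\in(0,\pi)$ satisfies \eqref{normalization}. The following are equivalent:
\begin{enumerate}
\item $(X,\alpha,\beta)$ is stable along every test family.
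\item $(X,\alpha,\beta)$ is stable along at least one test family.
\item For every (equivalently, for one) K\"ahler form $\chi\in\beta$, equation \eqref{dHYM} has a unique solution $\omega\in\alpha$.
\end{enumerate}
\end{thm}

The proof in \cite{CLT24}, like those in \cite{Che21,Son20}, follows the scheme of Demailly--P\u{a}un \cite{DP04} and constructs subsolutions near subvarieties by induction on their dimension. The inductive step has four stages. Mass is concentrated on the diagonal of a product to obtain a current. The current is regularized in charts. The regularizations are glued to one another and to the subsolution given by the induction hypothesis. The result is then extended to a neighborhood in $X$. Recently Chen--Nie--Xu \cite{CNX26} and Fu--Li--Zhang--Zhang \cite{FLZZ26} proved numerical criteria for a wide class of Hessian type equations, on projective and on K\"ahler manifolds respectively. The work \cite{FLZZ26} is the closest to ours. It obtains the current from convex duality and Tosatti's concentration of mass on a Lebesgue null set \cite{Tos26}, and it retains the regularization, the gluing, the extension and the induction.

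We avoid this scheme by working with the obstruction to the existence of a subsolution. There are three ingredients.
\begin{itemize}
\item If a class contains no subsolution, there is a viscosity supersolution $w\colon X\to\R\cup\{+\infty\}$ which is finite somewhere (Proposition \ref{Perron}).
\item A positive intersection number gives a strict weak subsolution $u$, by the Hahn--Banach theorem in the space of $L^1$ functions (Proposition \ref{duality}).
\item A supersolution can be finite only where the Lelong number of such a $u$ is at least a fixed positive constant (Proposition \ref{comparison}).
\end{itemize}
Let $Z$ be the Zariski closure of $\{w<+\infty\}$. Since $w=+\infty$ outside $Z$, the restriction of $w$ to $Z$ is again a supersolution. The last two ingredients, applied on a resolution of one component of $Z$, put $\{w<+\infty\}$ inside a smaller analytic set. This is a contradiction.

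Apart from standard facts, we quote the theorems of Siu and Hironaka, the convexity of the set of subsolutions, and the solvability of the twisted dHYM equation when a smooth subsolution is given (Theorem \ref{twisted}). The proof in \cite{CLT24} relies on these as well, except that in dimensions at most three we use Ballal's complement to Chen's existence theorem. We do not use any numerical criterion. In particular we do not use Chen's uniform one, which is an input to \cite{CLT24}.

Several of our tools are borrowed. Perron's method and the doubling of variables come from viscosity theory \cite{Ish87,CIL92}. That Lelong numbers measure the loss of positivity in a regularization is the principle behind \cite{Dem94,BK07} and the gluing in \cite{Che21}. Proposition \ref{duality} is a scalar version of the argument of Chiose \cite{Chi16} and Popovici \cite{Pop16}, which combines Lamari's duality \cite{Lam99} with the Cauchy--Schwarz inequality. A closely related existence result for currents is proved in \cite{FLZZ26}. What appears to be new is the use of an infinite-valued supersolution, together with Proposition \ref{comparison}, in place of the inductive construction.

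The paper is arranged as follows. Section \ref{sec prelim} collects the linear algebra and the analytic input, and proves the easy implications of Theorem \ref{main}. Sections \ref{sec Perron}, \ref{sec duality} and \ref{sec comparison} treat the three ingredients in turn. They are put together in Section \ref{sec completion}.

\section{Preliminaries}\label{sec prelim}
Let $A$ and $\chi>0$ be real $(1,1)$-forms on a complex vector space of dimension $m$, and let $\lambda_1\leq\cdots\leq\lambda_m$ be the eigenvalues of $A$ relative to $\chi$. We shall use the min-max principle in the form
\begin{equation}\label{minmax}
\lambda_j\geq\lambda\iff A\geq\lambda\chi\ \text{ on some subspace of codimension at most } j-1.
\end{equation}
Put $\vartheta_j:=\arccot(\lambda_j)$. Following \cite{Che21}, for $\Theta\in[\theta,\pi)$ we define
\[
P_\chi(A):=\sum_{j=1}^{m-1}\vartheta_j,\qquad Q_\chi(A):=\sum_{j=1}^{m}\vartheta_j,\qquad
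\Gamma_{\chi,\Theta}:=\{A \mid P_\chi(A)<\theta,\ Q_\chi(A)<\Theta\}.
\]
The value $\Theta=\theta$ is allowed, and $\Gamma_{\chi,\theta}=\{Q_\chi<\theta\}$. The set $\Gamma_{\chi,\Theta}$ is open, it is preserved by adding semipositive forms, and its elements satisfy $A>\cot(\Theta)\chi$. It is also convex (see \cite[Lemma 2.1]{Yua06} and \cite[Section 5]{Che21}). On a K\"ahler manifold, a smooth closed form lying in $\Gamma_{\chi,\Theta}$ at every point is called a {\it subsolution}.

In unitary coordinates which diagonalize $A$, the identity $\lambda_j+\sqrt{-1}=e^{\sqrt{-1}\vartheta_j}/\sin\vartheta_j$ gives
\begin{equation}\label{expansion}
G_k(A,\chi)=k!\sum_{|I|=k}\frac{\sin\big(\theta-\sum_{j\in I}\vartheta_j\big)}{\sin\theta\,\prod_{j\in I}\sin\vartheta_j}\,\bigwedge_{j\in I}\sqrt{-1}\,dz_j\wedge d\bar z_j.
\end{equation}
Two consequences will be used repeatedly. If $P_\chi(A)<\theta$ and $0\leq k<m$, then all the coefficients in \eqref{expansion} are positive. If $Q_\chi(A)<\pi$, then $G_m(A,\chi)$ has the sign of $\theta-Q_\chi(A)$.

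The first lemma bounds the distance to the boundary of $\Gamma_{\chi,\Theta}$ from below. It is a variant of \cite[Lemma 2.3]{FLZZ26}, with the same proof.

\begin{lem}\label{depth}
Let $A\in\Gamma_{\chi,\Theta}$, let $\xi$ be a positive $(1,1)$-form, and let $0\leq\kappa\leq\sin(\Theta-\theta)$. If $s\geq0$ satisfies
\[
s\,m\,G_{m-1}(A,\chi)\wedge\xi<G_m(A,\chi)+\kappa\chi^m,
\]
then $A-s\xi\in\Gamma_{\chi,\Theta}$.
\end{lem}
\begin{proof}
Otherwise there is a first $t_0\in(0,s]$ such that $A-t_0\xi$ lies on the boundary. Put $p(t):=G_m(A-t\xi,\chi)/\chi^m$. Then $p'=-mG_{m-1}\wedge\xi/\chi^m<0$ and $p''=m(m-1)G_{m-2}\wedge\xi^2/\chi^m\geq0$ on $[0,t_0)$. Hence $p(t_0)\geq p(0)+sp'(0)>-\kappa$. At a boundary point, either $Q_\chi=\Theta$ or $P_\chi=\theta$. By \eqref{expansion}, $p(t_0)\leq-\sin(\Theta-\theta)$ in the first case and $p(t_0)\leq-1$ in the second. Both are impossible.
\end{proof}

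The second lemma lets us freeze the coefficients of $\chi$. Similar statements appear in \cite[Section 2]{CLT24} and \cite[Section 2]{Bal23}.

\begin{lem}\label{perturbation}
For each $\eps>0$ there is $\delta=\delta(\eps,m,\theta,\Theta)>0$ such that $e^{-\delta}\chi\leq\chi'\leq e^{\delta}\chi$ implies $\overline{\Gamma_{\chi',\Theta}}+\eps\chi\subset\Gamma_{\chi,\Theta}$.
\end{lem}
\begin{proof}
Let $A\in\overline{\Gamma_{\chi',\Theta}}$, and use primes for quantities relative to $\chi'$. By \eqref{minmax} we have $\lambda_j\geq\min\{e^{\delta}\lambda_j',e^{-\delta}\lambda_j'\}$. Since $s\mapsto\arccot(e^s\lambda)$ is $1$-Lipschitz, it follows that $\vartheta_j\leq\vartheta_j'+\delta$. Thus $P_\chi(A)\leq\theta+m\delta$ and $Q_\chi(A)\leq\Theta+m\delta$. If $\vartheta_1<\theta/m$, then $Q_\chi(A)<\theta$ and there is nothing to prove. Otherwise, for small $\delta$, the angle $\vartheta_1$ lies in the compact interval $[\theta/m,(\Theta+\pi)/2]$. Adding $\eps\chi$ then lowers $\vartheta_1$ by at least some $c(\eps,m,\theta,\Theta)>0$ and raises no angle. It suffices to take $m\delta<c$.
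\end{proof}

The analytic input is the following existence theorem. It is due to Chen \cite[Proposition 5.5]{Che21} for $m\geq4$ and to Ballal \cite[Theorem 1]{Bal23} for $m\leq3$.

\begin{thm}\label{twisted}
For $\Theta\in(\theta,\pi)$ there is a constant $\kappa=\kappa(m,\theta,\Theta)>0$ with the following property. Let $(M,\chi)$ be a compact connected K\"ahler manifold of dimension $m$, let $\omega\in\Gamma_{\chi,\Theta}$ be a subsolution, and let $f>-\kappa$ be a smooth function with
\[
\int_Mf\chi^m=\int_MG_m(\omega,\chi)\geq0.
\]
Then there is a subsolution $\omega'\in[\omega]$ such that $G_m(\omega',\chi)=f\chi^m$.
\end{thm}

We fix $\kappa$ small enough that $\kappa\leq\sin(\Theta-\theta)$, and {\it we set $\kappa:=0$ when $\Theta=\theta$}. The theorem then holds for $\Theta=\theta$ too: apply it with any larger $\Theta$, and note that $f>0$ forces $Q_\chi(\omega')<\theta$.

We close this section with the easy part of the main theorem.

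\begin{proof}[Proof of uniqueness and of (3) $\Rightarrow$ (1) $\Rightarrow$ (2) in Theorem \ref{main}]
In a unitary frame the differential of $Q_\chi$ at $A$ is $B\mapsto-\operatorname{tr}((I+A^2)^{-1}B)$. So if $\omega$ and $\omega+\ddbar\varphi$ both solve \eqref{dHYM}, then $\varphi$ satisfies a homogeneous linear elliptic equation without lower order terms. It is constant by the strong maximum principle.

Suppose that $\omega$ solves \eqref{dHYM} for one $\chi\in\beta$, and let $\omega_{t,0}$ satisfy (A) and (B). The form $\omega+\omega_{t,0}-\omega_{0,0}\in\alpha_t$ dominates $\omega$, so it has $P_\chi<Q_\chi\leq\theta$. By \eqref{expansion}, its $G_n$ is nonnegative, and its $G_m$ is positive on every complex $m$-plane for $m<n$. Integration gives stability. Condition (C) was not used, so (1) holds whichever K\"ahler form in $\beta$ is used to define test families. Finally, (1) implies (2) because $\omega_0+t\chi$ is a test family for any $\omega_0\in\alpha$.
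\end{proof}

\section{The Perron supersolution}\label{sec Perron}
The implication (2) $\Rightarrow$ (3) will be deduced from the following closedness statement, in which \eqref{normalization} is not assumed.

\begin{thm}\label{closedness}
Let $\chi\in\beta$ be a K\"ahler form and let $\Theta\in(\theta,\pi)$. Suppose that
\begin{enumerate}
\item there are subsolutions $\omega_i\in\Gamma_{\chi,\Theta}$ on $X$ with $[\omega_i]\to\alpha$ and $\int_XG_n(\omega_i,\chi)\geq0$;
\item $G_m(\alpha,\beta)\cdot Y>0$ for every irreducible subvariety $Y$ of dimension $1\leq m<n$.
\end{enumerate}
Then $\alpha$ contains a subsolution in $\Gamma_{\chi,\Theta}$.
\end{thm}

In this section and the next two, $(M,\chi)$ is a compact connected K\"ahler manifold of dimension $m\geq1$, the number $\Theta\in[\theta,\pi)$ is fixed, and $\Gamma:=\Gamma_{\chi,\Theta}$. The letters $\eta,\eta'$ denote smooth real $(1,1)$-forms on $M$.

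\begin{dfn}
A function $\psi$, smooth near $x$, is an $\eta$-subsolution at $x$ if $\eta+\ddbar\psi\in\Gamma$ at $x$. For a lower semicontinuous function $w\colon M\to\R\cup\{+\infty\}$, put $D(w):=\{w<+\infty\}$. We call $w$ an $\eta$-supersolution if there is no pair $(x,\psi)$ such that $x\in D(w)$, $\psi$ is an $\eta$-subsolution at $x$, and $\psi-w$ has a local maximum at $x$.
\end{dfn}

\begin{prop}\label{Perron}
If no smooth function is an $\eta$-subsolution on all of $M$, then there is an $\eta$-supersolution $w$ with $D(w)\neq\emptyset$.
\end{prop}
\begin{proof}
Define
\[
\cF:=\{\psi\in C^\infty(M)\mid\psi\text{ is an $\eta$-subsolution at every point where }\psi\geq0\},
\]
and let $w:=\sup_{\psi\in\cF}\psi$. The family $\cF$ contains the negative constants, so $w$ is nonnegative and lower semicontinuous.

For $\tau>0$ we use the regularized maximum $\max_\tau(a,b):=\frac12(a+b+\sigma(a-b))$, where $\sigma$ is smooth and convex and $\sigma(t)=|t|$ for $|t|\geq\tau$. It lies between $\max(a,b)$ and $\max(a,b)+\tau$. At each point, $\ddbar\max_\tau(\psi_1,\psi_2)$ dominates a convex combination of $\ddbar\psi_1$ and $\ddbar\psi_2$.

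Suppose that $\psi_1,\psi_2$ are smooth near a compact set $K$, and that each is an $\eta$-subsolution at the points of $K$ where it is nonnegative. Then the same is true of $\max_\tau(\psi_1,\psi_2)$ for all small $\tau$. Indeed, by compactness, $\psi_j$ is an $\eta$-subsolution on $K\cap\{\psi_j\geq-2\tau\}$ when $\tau$ is small. At a point of $K$ where $\max_\tau(\psi_1,\psi_2)\geq0$, either this function agrees with one $\psi_j$ nearby, or both $\psi_j$ are at least $-2\tau$. In the latter case we use the convexity of $\Gamma$.

In particular, any finitely many members of $\cF$ are dominated by a single member. By compactness we obtain:
\begin{equation}\label{directed}
\parbox{0.8\textwidth}{if $\phi$ is continuous and $\phi<w$ on a compact set $K$, then some $\psi\in\cF$ satisfies $\psi>\phi$ on $K$.}
\end{equation}
If $w>0$ everywhere, then \eqref{directed} gives a positive member of $\cF$, which is an $\eta$-subsolution on $M$. This is excluded, so $D(w)\neq\emptyset$.

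Now suppose that $\phi$ is an $\eta$-subsolution at $x\in D(w)$ and that $\phi-w$ has a local maximum at $x$. Subtract $|z-x|^4$ from $\phi$ and add a suitable constant. We may then assume that $\phi$ is an $\eta$-subsolution on a closed coordinate ball $B$ centered at $x$, that $\phi(x)>w(x)$, and that $\phi<w$ on $\partial B$. By \eqref{directed}, some $\psi\in\cF$ exceeds $\phi$ on $\partial B$. For small $\tau$, the function equal to $\max_\tau(\psi,\phi)$ on $B$ and to $\psi$ elsewhere is smooth and belongs to $\cF$. Its value at $x$ exceeds $w(x)$, which is absurd.
\end{proof}

\section{Weak subsolutions from duality}\label{sec duality}
A function on $M$ is quasi-plurisubharmonic if it is locally the sum of a smooth function and a plurisubharmonic function not identically $-\infty$.

\begin{dfn}\label{weak}
A quasi-plurisubharmonic function $u$ is a weak $\eta$-subsolution if there are smooth functions $\varphi_i\to u$ and continuous real $(1,1)$-forms $\eta_i\to\eta$, both converging in $L^1$, such that $\eta_i+\ddbar\varphi_i\in\Gamma$ on $M$.
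\end{dfn}

\begin{prop}\label{duality}
Let $\omega$ be a smooth closed real $(1,1)$-form whose class contains a subsolution, and assume $\int_MG_m(\omega,\chi)\geq0$. Let $\xi$ be a K\"ahler form and put
\[
a:=\int_M\big(G_m(\omega,\chi)+\kappa\chi^m\big),\qquad b:=m\int_MG_{m-1}(\omega,\chi)\wedge\xi .
\]
If $\eps>0$ and $\eps b<a$, then a weak $(\omega-\eps\xi)$-subsolution exists.
\end{prop}
\begin{proof}
Note that $b>0$ by \eqref{expansion}. Let $\cS$ be the set of continuous functions $g$ for which there is a subsolution $\omega'\in[\omega]$ with $\omega'-g\xi\in\Gamma$ on $M$. This set is convex and contains every continuous $g\leq0$. We claim that the constant function $\eps$ lies in its closure in $L^1(M,\chi^m)$.

If not, the Hahn--Banach theorem gives $\rho\in L^\infty(M)$ with
\begin{equation}\label{separation}
\sup_{g\in\cS}\int_Mg\rho\,\chi^m<\eps\int_M\rho\,\chi^m .
\end{equation}
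Testing with $g\leq0$ shows that $\rho\geq0$. Clearly $\rho\neq0$, so we may assume $\int_M\rho\,\chi^m=1$. Let $\rho'>0$ be smooth with $\int_M\rho'\chi^m=1$. Theorem \ref{twisted}, with $f=a\rho'-\kappa$, gives a subsolution $\omega'\in[\omega]$ such that
\[
G_m(\omega',\chi)+\kappa\chi^m=a\rho'\chi^m.
\]
The function $H:=mG_{m-1}(\omega',\chi)\wedge\xi/\chi^m$ is positive and has integral $b$. Since $\eps b<a$, Lemma \ref{depth} shows that $g:=\eps b\rho'/H$ belongs to $\cS$. By the Cauchy--Schwarz inequality,
\[
\int_Mg\rho\,\chi^m=\eps\int_MH\chi^m\int_M\frac{\rho\rho'}{H}\,\chi^m\geq\eps\Big(\int_M\sqrt{\rho\rho'}\,\chi^m\Big)^2.
\]
The right side tends to $\eps$ as $\rho'\to\rho$ in $L^1$. This contradicts \eqref{separation} and proves the claim.

We therefore have $g_i\to\eps$ in $L^1$ and smooth functions $\varphi_i$ such that $\omega+\ddbar\varphi_i$ and $\omega-g_i\xi+\ddbar\varphi_i$ both lie in $\Gamma$. In particular $\ddbar\varphi_i>\cot(\Theta)\chi-\omega$. Normalize $\sup_M\varphi_i=0$. By the standard compactness of such functions, a subsequence converges in $L^1$ to a quasi-plurisubharmonic function $u$. It is the required weak subsolution, with $\eta_i=\omega-g_i\xi$.
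\end{proof}

\section{The comparison principle}\label{sec comparison}
In a coordinate chart, a subscript $r$ denotes convolution with a smooth nonnegative radial kernel of mass one supported in the ball of radius $r$. We write $B_\delta$ for the ball of radius $\delta$ about the origin.

\begin{lem}\label{translation}
Let $u$ be a weak $\eta$-subsolution, let $\eta'>\eta$, and fix coordinates centered at a point of $M$. There is $\delta>0$ such that $z\mapsto u_r(z+h)$ is an $\eta'$-subsolution on $B_\delta$ whenever $0<r<\delta$ and $|h|<\delta$.
\end{lem}
\begin{proof}
Let $\chi_0$ be the form with constant coefficients which equals $\chi$ at the origin, and put $\Gamma_0:=\Gamma_{\chi_0,\Theta}$. By continuity and Lemma \ref{perturbation}, we can choose $\eps>0$ and then $\delta>0$ so that, for all $z,z'\in B_{3\delta}$,
\[
\eta(z')+2\eps\chi_0\leq\eta'(z),\qquad
\Gamma_{\chi(z),\Theta}+\eps\chi_0\subset\Gamma_0,\qquad
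\overline{\Gamma_0}+\eps\chi_0\subset\Gamma_{\chi(z),\Theta}.
\]
With $\varphi_i,\eta_i$ as in Definition \ref{weak}, the form $\eta_i+\ddbar\varphi_i+\eps\chi_0$ takes values in the fixed convex set $\Gamma_0$ on $B_{3\delta}$. Convolving and letting $i\to\infty$, we get $\eta_r+\ddbar u_r+\eps\chi_0\in\overline{\Gamma_0}$ on $B_{2\delta}$. Evaluate this at $z+h$, add $\eps\chi_0$, and use $\eta_r(z+h)+2\eps\chi_0\leq\eta'(z)$. The result is $\eta'(z)+(\ddbar u_r)(z+h)\in\Gamma_{\chi(z),\Theta}$.
\end{proof}

Let $d$ be the Riemannian distance of $\chi$. The Lelong number of a quasi-plurisubharmonic function $u$ at $x$ is
\[
\nu(u,x)=\lim_{r\to0}\frac{1}{\log r}\sup_{d(x,y)\leq r}u(y).
\]
By Siu's theorem \cite{Siu74}, the set $\{x\mid\nu(u,x)\geq c\}$ is a proper analytic subset of $M$ for each $c>0$.

\begin{prop}\label{comparison}
Let $u$ be a weak $\eta$-subsolution and $w$ an $\eta'$-supersolution, where $\eta'>\eta$. Then there is $c>0$ such that $\nu(u,x)\geq c$ for all $x\in D(w)$. In particular, $D(w)$ is contained in a proper analytic subset of $M$.
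\end{prop}
\begin{proof}
We may assume $D(w)\neq\emptyset$. Choose $\eps>0$ with $\eta'-\eps\chi>\eta$. Cover $M$ by finitely many coordinate balls, each relatively compact in its chart. In each of them, for small $|h|$, the function $d(z,z+h)^2$ is smooth in $(z,h)$ and is comparable to $|h|^2$. It vanishes to second order along $h=0$, so its derivatives in $z$ are $O(|h|^2)$. Hence there is $L>0$ such that, in all these balls and for small $|h|$,
\begin{equation}\label{distance}
\sqrt{-1}\partial_z\bar\partial_z\,d(z,z+h)^2\leq L\,d(z,z+h)^2\,\chi .
\end{equation}
We take $c:=\eps/L$. For integers $k\geq0$, set
\[
\mu_k:=\max_{(x,y)\in M\times M}\big(u(y)-w(x)-4^kd(x,y)^2\big).
\]
By upper semicontinuity the maximum is finite and is attained at some $(x_k,y_k)$. Put $a_k:=4^kd(x_k,y_k)^2$.

\begin{cla}\label{penalty}
We have $a_k\geq c$ for all sufficiently large $k$.
\end{cla}
\begin{proof}[Proof of Claim \ref{penalty}]
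Suppose that $a_k<c$ along a subsequence. Then $d(x_k,y_k)\to0$, and we may assume that $x_k$ and $y_k$ converge to a point of one of the coordinate balls. Translate the coordinates so that this point is the origin, and let $\delta$ be given by Lemma \ref{translation} for the form $\eta'-\eps\chi$. Fix $k$ in the subsequence so large that $x_k$ and $h:=y_k-x_k$ lie in $B_\delta$ and \eqref{distance} applies. Define
\[
q(z):=4^kd(z,z+h)^2+|z-x_k|^4 .
\]
By \eqref{distance}, $\ddbar q\leq La_k\chi<\eps\chi$ at $x_k$. So $\ddbar q<\eps\chi$ on a closed ball $B\subset B_\delta$ with center $x_k$ and some radius $R>0$. Consequently
\[
\psi^r(z):=u_r(z+h)-q(z)
\]
is an $\eta'$-subsolution on $B$ for every $r<\delta$.

By the definition of $\mu_k$,
\[
u(z+h)-q(z)-w(z)\leq\mu_k-|z-x_k|^4,
\]
with equality at $z=x_k$. Since $u$ and $-w$ are upper semicontinuous and $u_r(y_k)\to u(y_k)$, it follows that
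\[
\limsup_{r\to0}\max_{\partial B}(\psi^r-w)\leq\mu_k-R^4<\mu_k=\lim_{r\to0}(\psi^r-w)(x_k).
\]
For small $r$, the maximum of $\psi^r-w$ over $B$ is therefore finite and is attained at an interior point. This is impossible, because $w$ is an $\eta'$-supersolution.
\end{proof}

Using $(x_k,y_k)$ as a competitor for $\mu_{k-1}$ gives $\mu_{k-1}\geq\mu_k+\frac34a_k$. By the claim, $\mu_k\leq C-\frac34ck$ for some constant $C$. On the other hand, for any $x\in D(w)$ we have
\[
\mu_k\geq\sup_{d(x,y)\leq2^{-k}}u(y)-w(x)-1=-k\,\nu(u,x)\log2+o(k).
\]
Hence $\nu(u,x)\log2\geq\frac34c$. Since $\log 2<\frac34$, the proposition follows.
\end{proof}

\section{Completion of the proof of Theorem \ref{main}}\label{sec completion}
\begin{proof}[Proof of Theorem \ref{closedness}]
Fix a smooth form $\omega\in\alpha$, and choose smooth forms $\omega_i'\in[\omega_i]$ converging uniformly to $\omega$. Suppose that $\alpha$ contains no subsolution. Proposition \ref{Perron} gives an $\omega$-supersolution $w$ on $X$ with $D(w)\neq\emptyset$. Let $Z$ be the smallest closed analytic subset of $X$ containing $D(w)$.

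\medskip\noindent
\textbf{Step 1 ($Z\neq X$)}: Here $\kappa>0$, because $\Theta>\theta$, and $\int_XG_n(\omega,\chi)\geq0$. So there is $\eps>0$ with
\[
\eps\,n\int_XG_{n-1}(\omega,\chi)\wedge\chi<\int_X\big(G_n(\omega,\chi)+\kappa\chi^n\big).
\]
For large $i$, the same inequality holds for $\omega_i'$, and $\omega_i'-\eps\chi<\omega$. Proposition \ref{duality} gives a weak $(\omega_i'-\eps\chi)$-subsolution. By Proposition \ref{comparison}, $Z\neq X$.

\medskip\noindent
\textbf{Step 2 (Restriction to $Z$)}: Let $x\in D(w)\cap Z_{\reg}$, and let $\psi$ be a smooth function on $Z$ near $x$ such that $\psi-w|_Z$ has a local maximum at $x$. We show that
\begin{equation}\label{restriction}
Q_{\chi|_Z}(\omega|_Z+\ddbar\psi)\geq\theta\quad\text{at }x.
\end{equation}
Take coordinates $(z',z'')$ centered at $x$ in which $Z=\{z''=0\}$, and put $\Psi_N:=\psi(z')+N|z''|^2$. Since $w=+\infty$ off $Z$, the function $\Psi_N-w$ has a local maximum at $x$ in $X$. Thus $\Psi_N$ is not an $\omega$-subsolution at $x$, and in particular $Q_\chi(\omega+\ddbar\Psi_N)\geq\theta$ there.

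Now let $N\to\infty$. A Hermitian form which is positive definite on a subspace $W\subset T_xZ$ becomes positive definite on $W\oplus\{z'=0\}$ after adding a large multiple of $\ddbar|z''|^2$. By \eqref{minmax}, the $\dim_xZ$ smallest eigenvalues of $\omega+\ddbar\Psi_N$ at $x$ therefore tend to those of $\omega|_Z+\ddbar\psi$, and the others tend to $+\infty$. This proves \eqref{restriction}.

An isolated point of $Z$ would belong to $D(w)$ by minimality, and \eqref{restriction} would read $0\geq\theta$ there. So $Z$ has an irreducible component $Y$ of dimension $m$ with $1\leq m<n$.

\medskip\noindent
\textbf{Step 3 (A weak subsolution on the resolution)}: By Hironaka's theorem \cite{Hir64,BM97}, there are a compact connected K\"ahler manifold $M$, a holomorphic map $\Phi\colon M\to X$ with image $Y$, and an effective divisor $E\subset M$ (possibly empty) such that $\Phi$ maps $M\setminus E$ biholomorphically onto an open subset of $Z_{\reg}$. Let $\phi:=\log|s_E|^2$, where $s_E$ is a defining section of $E$ and the norm comes from a smooth Hermitian metric. Choose a K\"ahler form $\xi$ on $M$ with $\ddbar\phi\geq-\xi$ on $M\setminus E$. Since $G_m(\alpha,\beta)\cdot Y>0$, there is $\eps>0$ such that
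\begin{equation}\label{margin}
3\eps\,m\int_MG_{m-1}(\Phi^*\omega,\Phi^*\chi)\wedge\xi<\int_MG_m(\Phi^*\omega,\Phi^*\chi).
\end{equation}
Choose $\delta_i\in(0,1/i]$ with $\delta_i\omega_i\leq\chi/i$, and set
\[
\widehat\omega_i:=\Phi^*\omega_i+\xi/i,\qquad\widehat\chi_i:=\Phi^*\chi+\delta_i\xi .
\]
Let $x\in M$ and $j\leq m$, and let $\lambda_j$ be the $j$-th eigenvalue of $\omega_i$ relative to $\chi$ at $\Phi(x)$. By \eqref{minmax}, $\Phi^*\omega_i\geq\lambda_j\Phi^*\chi$ on a subspace of $T_xM$ of codimension at most $j-1$. Since $\delta_i\lambda_j\leq1/i$, we have $\widehat\omega_i\geq\lambda_j\widehat\chi_i$ on that subspace (compare \cite[Lemma 2.12]{CLNQ26}). As $m<n$, this gives
\[
Q_{\widehat\chi_i}(\widehat\omega_i)\leq P_\chi(\omega_i)\circ\Phi<\theta .
\]
So $\widehat\omega_i$ is a subsolution in $\Gamma_{\widehat\chi_i,\theta}$, and $G_m(\widehat\omega_i,\widehat\chi_i)>0$.

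Fix $i$ so large that \eqref{margin} holds with $(\widehat\omega_i,\widehat\chi_i)$ in place of $(\Phi^*\omega,\Phi^*\chi)$, that $\delta_i|\cot\theta|\leq\eps$, and that
\[
\eta:=\Phi^*\omega_i'+\xi/i-3\eps\xi\ <\ \eta':=\Phi^*\omega-2\eps\xi .
\]
From now on, subsolutions and supersolutions on $M$ refer to $\Gamma_{\widehat\chi_i,\theta}$, for which $\kappa=0$. Proposition \ref{duality} gives a weak $\eta$-subsolution on $M$.

\medskip\noindent
\textbf{Step 4 (The contradiction)}: The function $\widehat w:=w\circ\Phi-\eps\phi$ is lower semicontinuous, and $D(\widehat w)=\Phi^{-1}(D(w))\setminus E$. We check that it is an $\eta'$-supersolution. Suppose that $\psi-\widehat w$ has a local maximum at $x\in D(\widehat w)$, and that $A:=\eta'+\ddbar\psi$ satisfies $Q_{\widehat\chi_i}(A)<\theta$ at $x$. The eigenvalues $\lambda_j$ of $A$ relative to $\widehat\chi_i$ at $x$ exceed $\cot\theta$, so $\lambda_j\delta_i\geq-\eps$. On a subspace of codimension at most $j-1$ we thus have
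\[
\Phi^*\omega+\ddbar(\psi+\eps\phi)\geq A+\eps\xi\geq\lambda_j\widehat\chi_i+\eps\xi\geq\lambda_j\Phi^*\chi .
\]
Hence $Q_{\Phi^*\chi}\big(\Phi^*\omega+\ddbar(\psi+\eps\phi)\big)<\theta$ at $x$. But $\Phi$ identifies $M$ with $Z$ near $x$, and $(\psi+\eps\phi)-w\circ\Phi$ has a local maximum at $x$. This contradicts \eqref{restriction}.

By Proposition \ref{comparison}, $D(\widehat w)$ lies in a proper analytic subset $F$ of $M$. Then $D(w)\cap Y\subset\Phi(E\cup F)$, and the latter set is analytic of dimension less than $m$ by the proper mapping theorem. Replacing the component $Y$ of $Z$ by $\Phi(E\cup F)$ gives a strictly smaller analytic set containing $D(w)$. This contradicts the definition of $Z$.
\end{proof}

\begin{proof}[Proof of (2) $\Rightarrow$ (3) in Theorem \ref{main}]
Let $\omega_{t,0}$ be a test family along which $(X,\alpha,\beta)$ is stable, and let $\chi$ be the form appearing in (C). Fix $\Theta\in(\theta,\pi)$ and put
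\[
\cT:=\{t\in[0,\infty)\mid\alpha_t\text{ contains a subsolution in }\Gamma_{\chi,\Theta}\}.
\]
This set is open in $[0,\infty)$, and it contains all large $t$ by (C). If its complement is not empty, it has a largest element $t_0$. By stability, Theorem \ref{closedness} applies to the class $\alpha_{t_0}$ and to subsolutions $\omega_i\in\alpha_{t_0+1/i}$. It gives $t_0\in\cT$, a contradiction. Hence $0\in\cT$.

By \eqref{normalization} and Theorem \ref{twisted} with $f=0$, there is $\omega\in\alpha$ with $Q_\chi(\omega)<\pi$ and $G_n(\omega,\chi)=0$. Then $Q_\chi(\omega)=\theta$, which is \eqref{dHYM}. Uniqueness was proved in Section \ref{sec prelim}.

Finally, let $\chi'\in\beta$ be any other K\"ahler form. By Section \ref{sec prelim}, solvability for $\chi$ implies stability along $\omega+t\chi'$, which is a test family for $\chi'$. The argument just given then solves \eqref{dHYM} for $\chi'$.
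\end{proof}

\begin{thebibliography}{MMMS00}

\bibitem[Bal23]{Bal23} A.~Ballal, \emph{The supercritical deformed Hermitian Yang--Mills equation on compact projective manifolds}, Illinois J. Math. \textbf{67} (2023), 73--99. Numbering as in arXiv:2108.00876.

\bibitem[BM97]{BM97} E.~Bierstone and P.~D.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem[BK07]{BK07} Z.~B{\l}ocki and S.~Ko{\l}odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. \textbf{135} (2007), 2089--2093.

\bibitem[Che21]{Che21} G.~Chen, \emph{The $J$-equation and the supercritical deformed Hermitian--Yang--Mills equation}, Invent. Math. \textbf{225} (2021), 529--602.

\bibitem[CLNQ26]{CLNQ26} G.~Chen, J.~Liu, S.~Nie and S.~Qu, \emph{Birational critical slopes and cone duality}, with an appendix by Y.~Xu, arXiv:2612.19755.

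\bibitem[CNX26]{CNX26} G.~Chen, S.~Nie and Y.~Xu, \emph{A numerical criterion for complex Hessian type equations on projective manifolds}, arXiv:2608.03815.

\bibitem[Chi16]{Chi16} I.~Chiose, \emph{The K\"ahler rank of compact complex manifolds}, J. Geom. Anal. \textbf{26} (2016), 603--615.

\bibitem[CLT24]{CLT24} J.~Chu, M.-C.~Lee and R.~Takahashi, \emph{A Nakai--Moishezon type criterion for supercritical deformed Hermitian--Yang--Mills equation}, J. Differential Geom. \textbf{126} (2024), no.~2; arXiv:2105.10725.

\bibitem[CJY20]{CJY20} T.~C.~Collins, A.~Jacob and S.-T.~Yau, \emph{$(1,1)$ forms with specified Lagrangian phase: a priori estimates and algebraic obstructions}, Camb. J. Math. \textbf{8} (2020), 407--452.

\bibitem[CIL92]{CIL92} M.~G.~Crandall, H.~Ishii and P.-L.~Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. \textbf{27} (1992), 1--67.

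\bibitem[DP21]{DP21} V.~Datar and V.~P.~Pingali, \emph{A numerical criterion for generalised Monge--Amp\`ere equations on projective manifolds}, Geom. Funct. Anal. \textbf{31} (2021), 767--814.

\bibitem[Dem94]{Dem94} J.-P.~Demailly, \emph{Regularization of closed positive currents of type $(1,1)$ by the flow of a Chern connection}, Contributions to complex analysis and analytic geometry, Aspects Math. E26, Vieweg, 1994, 105--126.

\bibitem[DP04]{DP04} J.-P.~Demailly and M.~P\u{a}un, \emph{Numerical characterization of the K\"ahler cone of a compact K\"ahler manifold}, Ann. of Math. \textbf{159} (2004), 1247--1274.

\bibitem[FLZZ26]{FLZZ26} J.~Fu, X.~Li, D.~Zhang and Z.~Zhang, \emph{Nakai--Moishezon type criteria for Hessian type equations on compact K\"ahler manifolds}, arXiv:2609.40238.

\bibitem[Hir64]{Hir64} H.~Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero, I, II}, Ann. of Math. \textbf{79} (1964), 109--326.

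\bibitem[Ish87]{Ish87} H.~Ishii, \emph{Perron's method for Hamilton--Jacobi equations}, Duke Math. J. \textbf{55} (1987), 369--384.

\bibitem[JY17]{JY17} A.~Jacob and S.-T.~Yau, \emph{A special Lagrangian type equation for holomorphic line bundles}, Math. Ann. \textbf{369} (2017), 869--898.

\bibitem[Lam99]{Lam99} A.~Lamari, \emph{Courants k\"ahl\'eriens et surfaces compactes}, Ann. Inst. Fourier \textbf{49} (1999), 263--285.

\bibitem[LYZ00]{LYZ00} N.~C.~Leung, S.-T.~Yau and E.~Zaslow, \emph{From special Lagrangian to Hermitian--Yang--Mills via Fourier--Mukai transform}, Adv. Theor. Math. Phys. \textbf{4} (2000), 1319--1341.

\bibitem[MMMS00]{MMMS00} M.~Mari\~no, R.~Minasian, G.~Moore and A.~Strominger, \emph{Nonlinear instantons from supersymmetric $p$-branes}, J. High Energy Phys. (2000), no.~1, 005.

\bibitem[Pop16]{Pop16} D.~Popovici, \emph{Sufficient bigness criterion for differences of two nef classes}, Math. Ann. \textbf{364} (2016), 649--655.

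\bibitem[Siu74]{Siu74} Y.-T.~Siu, \emph{Analyticity of sets associated to Lelong numbers and the extension of closed positive currents}, Invent. Math. \textbf{27} (1974), 53--156.

\bibitem[Son20]{Son20} J.~Song, \emph{Nakai--Moishezon criterions for complex Hessian equations}, arXiv:2012.07956.

\bibitem[Tos26]{Tos26} V.~Tosatti, \emph{Transcendental Morse inequality on K\"ahler manifolds}, arXiv:2608.30153.

\bibitem[Yua06]{Yua06} Y.~Yuan, \emph{Global solutions to special Lagrangian equations}, Proc. Amer. Math. Soc. \textbf{134} (2006), 1355--1358.

\bibitem[Zha23]{Zha23} J.~Zhang, \emph{A note on the supercritical deformed Hermitian--Yang--Mills equation}, arXiv:2302.06592.

\end{thebibliography}
\end{document}
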